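\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The doubling threshold for bi-Lipschitz universal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GT(n,c)$ be the class of geodesic trees with valence at most $n$ and branch separation constant $c$. Eriksson-Bique and Garg showed that no tree in any of these classes contains bi-Lipschitz copies of all members of $\GT(3,c)$. We determine how far from doubling a geodesic tree must be in order to do so. For a nonincreasing function $D\ge1$, there is such a tree with doubling constant $O(D(r))$ at scales above $r$ if and only if
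\[
\int_0^1\frac{dr}{r\,D(r)}<\infty .
\]
When the integral converges, one tree contains almost isometric rescaled copies of all members of all the classes $\GT(n,c)$. When it diverges, a random member of $\GT(3,c)$ almost surely fails to embed. We also extend the countability theorem of Eriksson-Bique and Garg to every quasiconformal target tree, and show that neither doubling nor bounded turning can be omitted from this extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class of metric spaces is easier to understand when a single space contains a copy of each of its members. How large that space has to be depends on which maps are allowed to produce the copies. We study this question for trees and bi-Lipschitz maps.

By a \emph{metric tree} we mean a nondegenerate, compact, connected, locally connected metric space without simple closed curves. Doubling trees of bounded turning are called \emph{quasiconformal trees}. Bonk and Meyer proved that each of them is quasisymmetric to a geodesic tree \cite{BM20}, and they introduced uniform separation of branch points in \cite{BM22}. Under this separation condition the quasisymmetric theory is well developed. Chrontsios-Garitsis, Ioannidis, and Vellis found a quasisymmetrically universal tree for each bound on the valence \cite{CGIV}, and Ioannidis and Vellis obtained a uniformization by quasiconformal maps of the plane \cite{IV}.

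For bi-Lipschitz maps, Euclidean spaces serve as common targets. This was shown for doubling geodesic trees by Gupta, Krauthgamer, and Lee \cite{GKL} (see also \cite{LNP}), and for quasiconformal trees by David, Eriksson-Bique, and Vellis \cite{DEBV}. It is natural to ask for a target that is itself a tree. For $n\ge3$ and $c\in(0,1)$, write $\GT(n,c)$ for the geodesic trees with valence at most $n$ and separation constant $c$; the definitions are in Section~\ref{S:prelim}. Question~1.11 of \cite{CGIV} asks whether some member of $\GT(n,c)$ contains bi-Lipschitz copies of all the others. Eriksson-Bique and Garg showed that none does. They built trees $T_a\in\GT(3,c)$, $a\in[1/4,1/3]$, of which only countably many embed into any given $M\in\GT(n',c')$ \cite[Theorem~1.1]{EG}. Their proof uses that $M$ is geodesic and has separated branch points.

We remove these assumptions and find the exact size of a universal target. Size will be measured by two functions of a scale $r>0$.
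\begin{itemize}
\item The \emph{doubling profile} $\Delta_M(r)$ is the least $N$ such that every ball of radius $\rho\ge r$ in $M$ is covered by $N$ balls of radius $\rho/2$.
\item The \emph{branching profile} $\beta_M(r)$ is the largest number of branch points of height at least $r$ on an arc of diameter at most $r$.
\end{itemize}
We have $\beta_M\le\Delta_M$ for geodesic trees, and $\beta_M$ is bounded for quasiconformal trees (Lemma~\ref{lem:profiles}). A \emph{gauge} is a nonincreasing function $D:(0,\infty)\to[1,\infty)$; for instance, $\Delta_M$ is a gauge. We call $D$ a \emph{Dini gauge} if
\[
\int_0^1\frac{dr}{r\,D(r)}<\infty .
\]
In Section~\ref{S:combs} we enlarge the family $(T_a)$ to a family $T_\bfa\in\GT(3,c)$ indexed by sequences $\bfa\in[1/4,1/3]^\N$. The trees $T_a$ correspond to constant sequences. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $c\in(0,1)$ and let $D$ be a gauge. The following are equivalent.
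\begin{enumerate}
\item[(i)] $D$ is a Dini gauge.
\item[(ii)] There is a geodesic tree $M$ with $\Delta_M\le7D$ and the following property. For every $T\in\bigcup_{n,c'}\GT(n,c')$ and every $\eps>0$ there are $s>0$ and $f:T\to M$ with
\[
s\,d(x,y)\le d(f(x),f(y))\le(1+\eps)s\,d(x,y)\qquad(x,y\in T).
\]
\item[(iii)] There is a metric tree $M$ with $\sup_r\beta_M(r)/D(r)<\infty$ into which every member of $\GT(3,c)$ embeds bi-Lipschitzly.
\end{enumerate}
Moreover, if \textup{(i)} fails and $M$ is a metric tree with $\sup_r\beta_M(r)/D(r)<\infty$, then for almost every $\bfa$, with respect to normalized product Lebesgue measure, $T_\bfa$ has no bi-Lipschitz embedding into $M$.
\end{theorem}

Thus a geodesic tree whose doubling profile grows like $\log(1/r)\log\log(1/r)$ cannot be universal even for $\GT(3,c)$. On the other hand, growth of order $\log(1/r)(\log\log(1/r))^2$ suffices for all the classes at once.

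The countability phenomenon of \cite{EG} has a different threshold, which we also identify.

\begin{theorem}\label{thm:count}
Fix $c\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $M$ be a metric tree with $\liminf_{r\to0}\beta_M(r)<\infty$. Then $T_a$ embeds bi-Lipschitzly into $M$ for at most countably many $a$.
\item[(b)] For every unbounded gauge $D$ there is a geodesic tree $M$ with $\Delta_M\le280D$ into which $T_a$ embeds bi-Lipschitzly for continuum many $a$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:qc}
A quasiconformal tree contains bi-Lipschitz copies of at most countably many of the trees $T_a$. In particular, no quasiconformal tree, and so no doubling geodesic tree, contains bi-Lipschitz copies of all members of $\GT(3,c)$.
\end{corollary}

Members of $\GT(n',c')$ are doubling \cite[Lemma~2.5]{CGIV}, so the corollary contains \cite[Theorem~1.1]{EG}.

\subsection{The remaining hypotheses}
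Theorem~\ref{thm:main} shows that doubling cannot be omitted from Corollary~\ref{cor:qc}. Our last result says that bounded turning cannot be omitted either. It also says that the separation of branch points in the source trees is needed in Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:hyp}
\leavevmode
\begin{enumerate}
\item[(a)] For all $n\ge3$ and $c\in(0,1)$, there is a doubling metric tree into which every member of $\GT(n,c)$ embeds bi-Lipschitzly.
\item[(b)] For every metric tree $M$, there is a doubling geodesic tree of valence $3$ that has no quasisymmetric embedding, and hence no bi-Lipschitz embedding, into $M$.
\end{enumerate}
\end{theorem}

Part (b) extends \cite[Theorem~1.1]{CGIV}, which excludes a quasiconformal tree as a quasisymmetrically universal target for trivalent quasiconformal trees. It gives a negative answer to the first part of \cite[Question~1.10]{CGIV}, which asks for a bounded turning tree that contains quasisymmetric copies of all bounded turning trees.

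\subsection{Proof strategy and main tools}
Each $T_\bfa$ is an interval with segments attached at the cut points of an iterated subdivision. An embedding sends this interval onto one of countably many arcs of the target, and it sends cut points to branch points of controlled height. The negative results therefore reduce to statements about increasing bi-Lipschitz maps of an interval.

For Theorem~\ref{thm:count}(a) we differentiate finitely many such maps at a common image point. Each map produces a triple of branch points that records its parameter, and only boundedly many triples are available.

For Theorem~\ref{thm:main} we follow a nested sequence of subdivision intervals, always passing to the most stretched child. Along this sequence the errors in the subdivision ratios are summable. The use of extremal stretching goes back to Burago and Kleiner \cite{BK}, and a version of it is central to \cite{EG}. We combine it with a counting argument. At the $k$-th step the target offers about $D(4^{-k})$ positions for each cut point. This is too few to match a random ratio with average error much below $1/D(4^{-k})$, and the Dini condition follows.

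Conversely, under the Dini condition, branch points can be rounded to finer and finer lattices at a summable cost. We apply this on each path of a decomposition of the source into longest paths. Path decompositions and colorings of paths are standard tools for embedding trees \cite{GKL,LNP}. The main work is to check that iterating the lattice construction does not increase the order of the doubling profile.

\subsection{Structure of the paper}
Section~\ref{S:prelim} fixes terminology and compares the two profiles. Section~\ref{S:intervals} contains the results on maps of intervals, and Section~\ref{S:combs} defines the trees $T_\bfa$. Theorem~\ref{thm:count} and the negative half of Theorem~\ref{thm:main} are proved in Section~\ref{S:negative}. The universal trees are built in Section~\ref{S:universal}, and Theorem~\ref{thm:hyp} is proved in Section~\ref{S:hyp}.

\section{Preliminaries and background}\label{S:prelim}

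\subsection{Metric trees and branch separation}
All balls are closed, and $|J|$ is the length of an interval $J$. A set is \emph{$\delta$-separated} if distinct points of it are at distance at least $\delta$. A map $f$ is \emph{$L$-bi-Lipschitz} if $L^{-1}d(x,y)\le d(f(x),f(y))\le L\,d(x,y)$ for all $x,y$.

Two points $x,y$ of a metric tree $M$ are joined by a unique arc $[x,y]$. The tree is \emph{geodesic} if every arc is isometric to an interval. It has \emph{bounded turning} if $\diam[x,y]\le K\,d(x,y)$ for a constant $K$, and it is \emph{doubling} if $\Delta_M$ is bounded.

The components of $M\setminus\{p\}$ are the \emph{branches} at $p$, and their number is the \emph{valence} of $p$. If there are at least three, then $p$ is a \emph{branch point}, and its \emph{height} $H_M(p)$ is the third largest diameter of a branch. A geodesic tree $T$ belongs to $\GT(n,c)$ if all valences are at most $n$ and
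\[
d(p,q)\ge c\min\{H_T(p),H_T(q)\}
\]
for all distinct branch points $p,q$.

Points $x,y\ne p$ lie in different branches at $p$ exactly when $p\in[x,y]$. Hence a topological embedding $f:T\to M$ of metric trees sends different branches at $p$ into different branches at $f(p)$. If $f$ is $L$-bi-Lipschitz, it follows, as in \cite[Section~2]{EG}, that
\begin{equation}\label{eq:height}
H_M(f(p))\ge H_T(p)/L
\end{equation}
for each branch point $p$. The next fact is standard.

\begin{lemma}\label{lem:finite}
For each $r>0$, a metric tree has only finitely many branch points of height at least $r$. In particular, it has countably many branch points.
\end{lemma}

\begin{proof}
A locally connected continuum is uniformly locally arcwise connected. So there is a finite set $Z$ such that each point $x$ has some $z\in Z$ with $\diam[x,z]<r/2$. A branch at $p$ of diameter at least $r$ contains a point $x$ with $d(x,p)\ge r/2$. The corresponding arc $[x,z]$ misses $p$, so the branch contains $z$. Thus a branch point of height at least $r$ is the unique common point of the three arcs joining some three points of $Z$.
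\end{proof}

\subsection{Doubling and branching profiles}

\begin{lemma}\label{lem:profiles}
If $M$ is a quasiconformal tree, then $\beta_M$ is bounded. If $M$ is a geodesic tree, then $\beta_M\le\Delta_M$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N$ be distinct branch points of height at least $r$ on an arc $\Gamma$ with $\diam\Gamma\le r$. At most two branches at $p_i$ meet $\Gamma$, so some branch of diameter at least $r$ misses $\Gamma$. Choose $q_i$ in this branch with $d(p_i,q_i)=r/2$. For $i\neq j$, the arc $[q_i,q_j]$ passes through $p_i$ and $p_j$.

If $M$ has bounded turning with constant $K$, the points $q_i$ are $r/(2K)$-separated and lie in $B(p_1,3r/2)$. Doubling then bounds $N$. If $M$ is geodesic, they have mutual distances greater than $r$ and lie within $r$ of the midpoint of $\Gamma$. Hence $N\le\Delta_M(r)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $M$ be a geodesic tree and $\rho>0$. Let $\mathcal S$ be a finite family of arcs whose union comes within $\rho/4$ of every point. If every ball of radius $2\rho$ meets at most $N$ members of $\mathcal S$, then every ball of radius $\rho$ is covered by $8N$ balls of radius $\rho/2$.
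\end{lemma}

\begin{proof}
An arc meets $B(x,2\rho)$ in a subarc of length at most $4\rho$, which is covered by $8$ balls of radius $\rho/4$. Each point of $B(x,\rho)$ is within $\rho/4$ of one of these subarcs. Now double the radii.
\end{proof}

Attaching a sequence of geodesic trees with diameters tending to zero to points of a geodesic tree gives a geodesic tree in the path metric \cite[Lemma~11.3]{CGIV}. A \emph{comb} is a tree obtained in this way from $[0,1]$ by attaching segments, its \emph{teeth}, each by one endpoint. Lemma~\ref{lem:cover} gives the following.

\begin{corollary}\label{cor:comb}
Suppose that each subinterval of $[0,1]$ of length at most $4\rho$ carries at most $N$ teeth longer than $\rho/4$. Then every ball of radius $\rho$ in the comb is covered by $8(N+1)$ balls of radius $\rho/2$.
\end{corollary}

\section{Lipschitz maps of intervals}\label{S:intervals}

\subsection{Subdivisions and marked points}
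Let $\Omega=[1/4,1/3]^\N$, and let $\mathbb P$ be the product of the normalized Lebesgue measures. We identify a number $a\in[1/4,1/3]$ with the constant sequence.

Given $\bfa\in\Omega$, put $\mathcal D_0=\{[0,1]\}$. At step $k\ge1$, cut each $J=[x,y]\in\mathcal D_{k-1}$ at the two \emph{cut points}
\[
x+a_{2k-1}|J|\qquad\text{and}\qquad y-a_{2k}|J| .
\]
The three resulting intervals are the \emph{children} of $J$, and $\mathcal D_k$ is the collection of all these children. Each child has length between $|J|/4$ and $|J|/2$. For constant sequences this is the subdivision of \cite{EG}.

A \emph{marking} of $[0,\ell]$ is a family $(P_t)_{t>0}$ of finite subsets with $P_t\subset P_s$ for $s<t$. Its \emph{profile} $\beta(t)$ is the largest number of points of $P_t$ in a closed interval of length $t$. We fix a marking and an integer $L\ge1$ until the end of \S\ref{ss:random}.

\begin{definition}
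An increasing $L$-bi-Lipschitz bijection $g:[0,1]\to[0,\ell]$ is \emph{admissible for $\bfa$} if, for every $J\in\bigcup_k\mathcal D_k$, it maps the endpoints and the cut points of $J$ into $P_{|J|/L}$.
\end{definition}

\subsection{Constant sequences}

\begin{proposition}\label{prop:diff}
If $\liminf_{t\to0}\beta(t)<\infty$, then only finitely many constant sequences have an admissible map.
\end{proposition}

\begin{proof}
Choose $B$ such that $\beta(t)\le B$ along a sequence of values $t\to0$. Let $g_1,\dots,g_N$ be admissible for distinct numbers $a^1,\dots,a^N$. By Lebesgue's theorem, there is $y\in(0,\ell)$ at which all the maps $g_j^{-1}$ are differentiable. Then $g_j$ has a positive derivative at $x_j=g_j^{-1}(y)$.

For small $t$ in our sequence, choose an interval $J_j\ni x_j$ of the $a^j$-subdivision with $Lt<|J_j|\le4Lt$. Let $u_j<v_j<w_j$ be the images under $g_j$ of its left endpoint, left cut point, and right endpoint. These points belong to
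\[
P_t\cap[y-4L^2t,\,y+4L^2t],
\]
a set with at most $8L^2B$ elements. Differentiability at $x_j$ gives
\[
\frac{v_j-u_j}{w_j-u_j}\longrightarrow a^j\qquad(t\to0).
\]
The $N$ triples are therefore distinct for small $t$, and $N\le(8L^2B)^3$.
\end{proof}

\subsection{Random sequences}\label{ss:random}

\begin{lemma}\label{lem:greedy}
Let $\bfa\in\Omega$, and let $g:[0,1]\to\R$ be increasing and $L$-bi-Lipschitz. There are nested intervals $J_k\in\mathcal D_k$ such that
\[
\sum_{k\ge1}\ \max_{I\text{ a child of }J_{k-1}}
\left|\frac{|g(I)|}{|g(J_{k-1})|}-\frac{|I|}{|J_{k-1}|}\right|\le L^2 .
\]
\end{lemma}

\begin{proof}
Call $|g(J)|/|J|$ the slope of $J$. Let $J_0=[0,1]$, let $J_k$ be a child of $J_{k-1}$ of largest slope, and write $\mu_k$ for the slope of $J_k$. The slope of an interval is an average of the slopes of its children, so $1/L\le\mu_{k-1}\le\mu_k\le L$.

For a child $I$ of $J_{k-1}$, put $a=|I|/|J_{k-1}|$ and $b=|g(I)|/|g(J_{k-1})|$. All three children have slope at most $\mu_k$. Hence
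\[
b\le a\,\frac{\mu_k}{\mu_{k-1}},\qquad 1-b\le(1-a)\frac{\mu_k}{\mu_{k-1}} .
\]
It follows that $|a-b|\le\mu_k/\mu_{k-1}-1\le L(\mu_k-\mu_{k-1})$, and the sum telescopes.
\end{proof}

\begin{proposition}\label{prop:random}
Suppose that $\beta\le D$ for a gauge $D$ that is not a Dini gauge. Then almost every $\bfa\in\Omega$ has no admissible map.
\end{proposition}

\begin{proof}
Put $E_k=L^2D(4^{-k}L^{-3})$. This sequence is nondecreasing, and $\sum_k1/E_k=\infty$ by the integral test.

A \emph{chain of length $m$} consists of intervals $[0,\ell]=Y_0\supset Y_1\supset\dots\supset Y_m$ and points $u_k<v_k$, for $1\le k\le m$, such that
\[
|Y_{k-1}|\ge4^{-k}/L,\qquad u_k,v_k\in Y_{k-1}\cap P_{|Y_{k-1}|/L^2},
\]
and $Y_k$ is one of the three intervals into which $u_k,v_k$ cut $Y_{k-1}$. Chains depend only on the marking and on $L$. Once $Y_{k-1}$ is given, there are at most $L^2\beta(|Y_{k-1}|/L^2)\le E_k$ choices for each of $u_k$ and $v_k$. So there are at most $3^m\prod_{k\le m}E_k^2$ chains of length $m$.

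For a chain, let $b_{2k-1}$ and $b_{2k}$ be the lengths of the left and right pieces of $Y_{k-1}$, divided by $|Y_{k-1}|$. Set
\[
e_k=|a_{2k-1}-b_{2k-1}|+|a_{2k}-b_{2k}|,\qquad W_m=\sum_{k\le m}E_ke_k .
\]
An $\ell_1$-ball of radius $r$ in $\R^{2m}$ has volume $(2r)^{2m}/(2m)!$, and $(2m)!\ge(2m/e)^{2m}$. For a fixed chain we therefore have
\[
\mathbb P\Bigl(W_m\le\frac m{100}\Bigr)
\le\frac{12^{2m}\,(2m/100)^{2m}}{(2m)!\,\prod_{k\le m}E_k^2}
\le\frac{(12e/100)^{2m}}{\prod_{k\le m}E_k^2}
\le\frac{9^{-m}}{\prod_{k\le m}E_k^2}.
\]
The probability that this happens for some chain of length $m$ is at most $3^{-m}$. By the Borel--Cantelli lemma, for almost every $\bfa$ there is $m_0$ such that
\begin{equation}\label{eq:W}
W_m\ge(m-m_0)/100\quad\text{for every $m$ and every chain of length $m$.}
\end{equation}

Suppose that such an $\bfa$ has an admissible map $g$. Take the intervals $J_k$ from Lemma~\ref{lem:greedy}, put $Y_k=g(J_k)$, and let $u_k,v_k$ be the images of the cut points of $J_{k-1}$. Since $|J_{k-1}|\ge4^{-k}$ and $|J_{k-1}|\ge|Y_{k-1}|/L$, this gives a chain of every length. By the lemma, $\sum_ke_k\le2L^2$. On the other hand, summation by parts and \eqref{eq:W} give
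\[
\sum_{k\le m}e_k
=\frac{W_m}{E_m}+\sum_{k<m}W_k\Bigl(\frac1{E_k}-\frac1{E_{k+1}}\Bigr)
\ge\frac1{100}\Bigl(\sum_{k\le m}\frac1{E_k}-\frac{m_0}{E_1}\Bigr).
\]
The right side tends to infinity, which is a contradiction.
\end{proof}

\subsection{Rounding to lattices}

\begin{lemma}\label{lem:round}
Let $0\in X_1\subset X_2\subset\dots\subset[0,1]$, where $X_j$ is $\delta_j$-separated. Let $s_j>0$ satisfy $s_j\Z\subset s_{j+1}\Z$ and $\sum_js_j/\delta_j\le\eps$. Then there is $g:[0,1]\to\R$ with $g(0)=0$, $\Lip(g-\mathrm{id})\le\eps$, and $g(X_j)\subset s_j\Z$ for all $j$.
\end{lemma}

\begin{proof}
Start with $g_0=\mathrm{id}$. For $x\in X_j$, let $\psi_j(x)\in[0,s_j)$ be the number with $g_{j-1}(x)+\psi_j(x)\in s_j\Z$. This function is $(s_j/\delta_j)$-Lipschitz on $X_j$. Extend it to $[0,1]$ with the same constant, and put $g_j=g_{j-1}+\psi_j$. The lattices are nested, so $\psi_j$ vanishes at $0$ and, for $j\ge2$, on $X_{j-1}$. Hence $g=\mathrm{id}+\sum_j\psi_j$ has the required properties.
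\end{proof}

\section{A family of geodesic trees}\label{S:combs}

Fix $c\in(0,1)$. For $\bfa\in\Omega$, define the comb $T_\bfa$ as follows. Attach two teeth of length $c$ at each of $0$ and $1$. For every $k\ge1$ and $J\in\mathcal D_{k-1}$, attach a tooth of length $c\,a_{2k-1}|J|$ at the left cut point of $J$, and a tooth of length $c\,a_{2k}|J|$ at the right one. Constant sequences give the trees $T_a$ of \cite[Section~4]{EG}.

\begin{lemma}\label{lem:comb}
The height of a branch point of $T_\bfa$ is the length of a tooth attached there. Distinct branch points satisfy
\begin{equation}\label{eq:combsep}
|p-q|\ge c^{-1}\min\{H_{T_\bfa}(p),H_{T_\bfa}(q)\}.
\end{equation}
In particular, $T_\bfa\in\GT(3,c)$. The endpoints and cut points of any subdivision interval $J$ have height at least $c|J|/4$.
\end{lemma}

\begin{proof}
All branch points have valence $3$. The points $0$ and $1$ have height $c$ and satisfy \eqref{eq:combsep}. Let $p$ be a cut point of $J$, carrying a tooth of length $h$. The middle child of $J$ is at least as long as the other two, so both children adjacent to $p$ have length at least $h/c$. Thus the tooth is the smallest branch at $p$. Also, every other branch point created no later than $p$ is at distance at least $h/c$ from $p$, which proves \eqref{eq:combsep}. Finally, $h\ge c|J|/4$, and each endpoint of $J$ is $0$, $1$, or a cut point of a longer interval.
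\end{proof}

\begin{lemma}\label{lem:perturb}
If $\sum_i|a_i-a_i'|<\infty$, then $T_\bfa$ and $T_{\bfa'}$ are bi-Lipschitz equivalent.
\end{lemma}

\begin{proof}
The lengths of corresponding subdivision intervals differ by a factor of at most
\[
C=\prod_{k\ge1}\bigl(1+4|a_{2k-1}-a'_{2k-1}|+4|a_{2k}-a'_{2k}|\bigr)<\infty .
\]
The same holds for corresponding teeth. Any two cut points bound a finite union of subdivision intervals, so the correspondence of cut points extends to a $C$-bi-Lipschitz homeomorphism of $[0,1]$. Extend it linearly over the teeth.
\end{proof}

\section{Proof of Theorem~\ref{thm:count} and necessity in Theorem~\ref{thm:main}}\label{S:negative}

\subsection{Reduction to intervals}

\begin{lemma}\label{lem:reduce}
For each metric tree $M$ there is a countable family of markings, all with profile at most $\beta_M$, with the following property. If $T_\bfa$ embeds bi-Lipschitzly into $M$, then $\bfa$ has an admissible map for one of these markings and some $L\in\N$.
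\end{lemma}

\begin{proof}
Consider the ordered pairs of distinct branch points $z,z'\in M$ for which $[z,z']$ has finite length $\ell$. There are countably many, by Lemma~\ref{lem:finite}. For each pair, let $\varphi:[z,z']\to[0,\ell]$ be arc length measured from $z$. Let $P_t$ be the image under $\varphi$ of the branch points of $M$ on $[z,z']$ of height at least $t$. The diameter of an arc is at most its length, so this marking has profile at most $\beta_M$.

Let $f:T_\bfa\to M$ be $L_0$-bi-Lipschitz. Then $(f(0),f(1))$ is one of these pairs. Put $g=\varphi\circ f|_{[0,1]}$. For $x<y$, the number $g(y)-g(x)$ is the length of $f([x,y])$, so $g$ is increasing and $L_0$-bi-Lipschitz. By \eqref{eq:height} and Lemma~\ref{lem:comb}, it is admissible for every integer $L\ge4L_0/c$.
\end{proof}

\subsection{The non-embedding statements}
Theorem~\ref{thm:count}(a) follows from Lemma~\ref{lem:reduce} and Proposition~\ref{prop:diff}, since the parameters in question lie in a countable union of finite sets. Together with Lemma~\ref{lem:profiles}, this proves Corollary~\ref{cor:qc}.

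Now let $\beta_M\le CD$, where $C\ge1$ and $D$ is not a Dini gauge. Apply Proposition~\ref{prop:random} with the gauge $CD$ to each marking from Lemma~\ref{lem:reduce} and each $L\in\N$. The sequences $\bfa$ for which $T_\bfa$ embeds into $M$ then lie in a countable union of null sets. This proves the last assertion of Theorem~\ref{thm:main}, and with it the implication (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) follows from Lemma~\ref{lem:profiles}.

\subsection{Proof of Theorem~\ref{thm:count}(b)}
Choose integers $1\le k_1<k_2<\cdots$ with $D(2^{2-k_i})\ge2^i$. For $\omega\in\{0,1\}^\N$, put
\[
a(\omega)=\frac14+\sum_i\omega_i4^{-k_i-2},
\]
and define $\bfa(\omega)\in\Omega$ by
\[
a_{2k-1}=a_{2k}=\frac14+\sum_{k_i\le k}\omega_i4^{-k_i-2}.
\]
The numbers $a(\omega)$ are distinct and lie in $[1/4,1/3]$. By Lemma~\ref{lem:perturb}, $T_{a(\omega)}$ is bi-Lipschitz equivalent to $T_{\bfa(\omega)}$.

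Let $M$ have two teeth of length $c$ at each of $0$ and $1$, and one tooth for each other pair (base point, length) occurring in some $T_{\bfa(\omega)}$. Teeth created at step $k$ are shorter than $2^{-k}$ and depend only on the $\omega_i$ with $k_i\le k$. So $M$ is a comb, and it contains each $T_{\bfa(\omega)}$ isometrically.

Fix $\rho>0$, and let $m$ be the number of indices $i$ with $2^{-k_i}>\rho/4$. Then $2^m\le D(\rho)$. All teeth of $M$ longer than $\rho/4$ already occur in $2^m$ of the combs $T_{\bfa(\omega)}$. In each of these combs, the base points of such teeth are $\rho/4$-separated by \eqref{eq:combsep}. An interval of length $4\rho$ therefore carries at most $34\cdot2^m$ of these teeth. Corollary~\ref{cor:comb} and the monotonicity of $D$ give $\Delta_M\le280D$. \qed

\section{Construction of universal trees}\label{S:universal}

We first treat a single class and a single distortion.

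\begin{proposition}\label{prop:U}
Let $n\ge3$, $c\in(0,1)$, and $\eps\in(0,1/2]$, and let $D$ be a Dini gauge. There are a constant $C$ and a geodesic tree $U$ of valence at most $n$ with $\Delta_U\le CD$, such that every $T\in\GT(n,c)$ with $\diam T\le1$ admits a map $f:T\to U$ with
\begin{equation}\label{eq:eps}
(1-\eps)d(x,y)\le d(f(x),f(y))\le(1+\eps)d(x,y).
\end{equation}
\end{proposition}

The proof occupies \S\S\ref{ss:pieces}--\ref{ss:doubling}. Throughout it we write
\[
\lambda=\frac1{1+c}\in\Bigl(\frac12,1\Bigr),\qquad R=\frac2{1-\lambda}.
\]

\subsection{Decomposition of the source}\label{ss:pieces}
Let $T\in\GT(n,c)$. We define subtrees $S$ called \emph{pieces}. Each has a root $o_S$ and a chosen point $z_S\in S$ farthest from $o_S$. The arc $[o_S,z_S]$ is the \emph{spine} of $S$, and its length is $h(S)$.

The piece of generation zero is $T$, with $d(o_T,z_T)=\diam T$. The \emph{children} of a piece $S$ are the closures of the components of $S\setminus[o_S,z_S]$. Each child is rooted at the point where it meets the spine. A child with root $p$ is the union of $\{p\}$ and one branch of $T$ at $p$.

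\begin{lemma}\label{lem:pieces}
Let $S'$ be a child of $S$ with root $p$. Then $p$ is an interior point of the spine of $S$, at most $n-2$ children of $S$ have root $p$, and
\[
H_T(p)\ge h(S'),\qquad d(o_S,p)\ge c\,h(S'),\qquad h(S')\le\lambda h(S).
\]
If $S''$ is a child of $S$ with root $q\ne p$, then $d(p,q)\ge c\min\{h(S'),h(S'')\}$.
\end{lemma}

\begin{proof}
We use induction on the generation of $S$. The choice of $z_S$ gives $h(S')\le d(p,z_S)$. If $S=T$, then also $h(S')\le d(p,o_S)$. In that case $p$ is interior and the first two inequalities follow.

Let $S\ne T$. Then $p\ne o_S$, because $S\setminus\{o_S\}$ is connected. The branch at $p$ containing $o_S$ contains the spine of the parent of $S$, whose length is at least $h(S)\ge h(S')$. So three branches at $p$ have diameter at least $h(S')$. By induction $H_T(o_S)\ge h(S)$, and branch separation gives $d(o_S,p)\ge c\,h(S')$.

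In both cases $h(S)=d(o_S,p)+d(p,z_S)\ge(1+c)h(S')$. The remaining assertions follow from the valence bound and branch separation.
\end{proof}

In particular, pieces of generation $\gamma$ have $h(S)\le\lambda^\gamma\diam T$. Hence the union of the spines is dense in $T$.

\subsection{The target and the embedding}\label{ss:target}
For $j\ge0$, put
\[
\kappa_j=\min\{D(4R\lambda^j),\,(j+1)^2\}.
\]
This sequence is nondecreasing, and $\sum_j1/\kappa_j<\infty$ by the Dini condition. Let
\[
A=\frac2{c\eps}\sum_{j\ge1}\frac1{\kappa_j}.
\]
For $j\ge1$, let $s_j$ be the largest integer power of $2$ not exceeding $\lambda^j/(A\kappa_j)$, and set
\[
G_j=s_j\Z\cap[c\lambda^j/4,\,2].
\]
The lattices $s_j\Z$ increase with $j$, and so do the finite sets $G_j$. For $p\in G=\bigcup_jG_j$, let $\nu(p)$ be the least $j$ with $p\in G_j$.

A \emph{segment of scale $t$} is a copy of $[0,2t]$ with root $0$. Begin with one segment of scale $1$, which has generation zero. Whenever a segment of scale $t$ has been created, attach to it at $tp$, for each $p\in G$, the roots of $n-2$ new segments of scale $t\lambda^{\nu(p)}$. Number these $1,\dots,n-2$. Let $U$ be the completion, in the path metric, of the union of all generations.

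For a segment $\sigma$ of scale $t$, let $U_\sigma$ be the closure of the union of $\sigma$ and its descendants. It is a copy of $U$ scaled by $t$, and it lies within $2t(1+\lambda+\lambda^2+\cdots)=Rt$ of its root. Only finitely many segments have scale above any given positive number. Hence $U$ is a compact $\R$-tree, that is, a geodesic tree. Points added in the completion are leaves, and $0\notin G$, so $U$ has valence at most $n$.

Let $T\in\GT(n,c)$ with $\diam T\le1$. We assign to each piece $S$ a segment $\sigma$ of the same generation and of scale $t\ge h(S)$, beginning with the initial segment for $T$. Suppose that $S$ has been assigned to $\sigma$. Rescale both trees so that $t=1$, and identify the spine of $S$ with $[0,h(S)]$.

For $j\ge1$, let $X_j$ consist of $0$ and the roots of the children $S'$ with $h(S')>\lambda^{j+1}$. By Lemma~\ref{lem:pieces}, $X_j$ is $\delta_j$-separated with $\delta_j=c\lambda^j/2$. The choice of $A$ gives $\sum_js_j/\delta_j\le\eps$. Let $g$ be the map from Lemma~\ref{lem:round}. It sends the spine into $\sigma=[0,2]$, and we define $f=g$ on the spine.

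Let $p$ be the root of a child, and let $j$ be least with $p\in X_j$. Every child $S'$ with root $p$ has $h(S')\le\lambda^j$. Moreover,
\[
g(p)\in s_j\Z,\qquad g(p)\ge p/2\ge c\lambda^j/4 .
\]
Thus $g(p)\in G_j$, and the $n-2$ segments attached at $g(p)$ have scale at least $\lambda^j$. Assign the children with root $p$ to distinct segments among these, and continue inductively.

This defines an injective map $f$ on the union of the spines. An arc between two points of this union consists of finitely many subarcs of spines. On each of them $f$ changes length by a factor in $[1-\eps,1+\eps]$, and the image of the whole arc is an arc of $U$. So \eqref{eq:eps} holds on the union of the spines, and $f$ extends to $T$ by continuity.

\subsection{The doubling profile}\label{ss:doubling}
Put $Q=16R$. Since $s_j>\lambda^j/(2A\kappa_j)$, for $1\le j\le k$ every interval $I$ of length at most $Q\lambda^k$ satisfies
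\begin{equation}\label{eq:grid}
\#(I\cap G_j)\le1+2QA\,\kappa_k\lambda^{k-j}.
\end{equation}

We first count segments near the root of $U$. For $i\ge0$, let $N_i$ be the number of segments of scale at least $\lambda^i$ whose roots are within $Q\lambda^i$ of the root of $U$. We claim that
\begin{equation}\label{eq:Ni}
N_i\le C_1\kappa_i
\end{equation}
with $C_1$ independent of $i$. We have $N_0=1$, so let $i\ge1$. Apart from the initial segment, each segment counted belongs to some $U_\sigma$, where $\sigma$ is attached to the initial segment at a point $p\in G_i\cap[0,Q\lambda^i]$. By \eqref{eq:grid}, there are at most $(n-2)(1+2QA\kappa_i)$ such $\sigma$. For each of them,
\[
c\lambda^{\nu(p)}/4\le p\le Q\lambda^i .
\]
So $\lambda^i$ is at least $c/(4Q)$ times the scale of $\sigma$. The contribution of $U_\sigma$ is therefore at most the number of segments of $U$ of scale at least $c/(4Q)$, which is a finite constant. This proves \eqref{eq:Ni}.

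Now fix $\rho>0$. If $\rho>4R$, one ball of radius $\rho/2$ covers $U$. Otherwise, call a segment \emph{large} if its scale is at least $\tau=\rho/(4R)$. Every point is within $R\tau=\rho/4$ of a large segment. By Lemma~\ref{lem:cover}, it suffices to show that a ball $B$ of radius $2\rho$ meets $O(D(\rho))$ large segments.

Let $\sigma$ be a segment of least generation meeting $B$. Either $\sigma$ is the initial segment or its root lies outside $B$. Since $B$ is connected, $B\subset U_\sigma$. Every other segment meeting $B$ is a descendant of $\sigma$, and its root lies in $B$. The point of $\sigma$ from which it descends also lies in $B$.

We may assume that $\sigma$ has scale $t\ge\tau$. Rescale by $1/t$ to identify $U_\sigma$ with $U$, and let $k\ge0$ be the largest integer with $\lambda^k\ge\tau/t$. The large segments are now those of scale at least $\lambda^k$, and $\diam B\le4\rho/t\le Q\lambda^k$. Since $t\le1$, we also have
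\begin{equation}\label{eq:kappa}
\kappa_k\le D(4R\lambda^k)\le D(\rho).
\end{equation}
If $k=0$, then $\sigma$ is the only large segment meeting $B$. Otherwise put $I=B\cap\sigma$. By self-similarity and \eqref{eq:Ni}, the number of large segments meeting $B$ is at most
\[
1+(n-2)\sum_{p\in I\cap G_k}N_{k-\nu(p)}
\le1+(n-2)C_1\sum_{p\in I\cap G_k}\kappa_{k-\nu(p)} .
\]
Set aside one point of $I\cap G_k$ at which $\nu$ is smallest. It contributes at most $\kappa_k$ to the last sum. By \eqref{eq:grid}, at most $2QA\kappa_k\lambda^{k-j}$ of the remaining points have $\nu(p)=j$. Hence
\[
\sum_{p\in I\cap G_k}\kappa_{k-\nu(p)}
\le\kappa_k\Bigl(1+2QA\sum_{i\ge0}\lambda^i(i+1)^2\Bigr).
\]
Together with \eqref{eq:kappa} and the monotonicity of $D$, this gives $\Delta_U\le CD$. The proof of Proposition~\ref{prop:U} is complete. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to prove (i)$\Rightarrow$(ii). We first find a Dini gauge $D'$ with $D'(r)/D(r)\to0$ as $r\to0$. Monotonicity and the Dini condition give
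\[
\frac{\log(1/r)}{D(r)}\le2\int_r^{\sqrt r}\frac{dt}{tD(t)}\longrightarrow0 .
\]
So there are $r_m\downarrow0$ with
\[
D(r_m)\ge2^m,\qquad\int_0^1\frac{dr}{r\,D(\min\{r,r_m\})}\le2^{-m}.
\]
Define $D'$ by
\[
\frac1{D'(r)}=\sum_{m\ge1}\frac1{D(\min\{r,r_m\})}.
\]
Then $D'$ is a Dini gauge, and $D'(r)\le D(r)/m$ for $r\le r_m$.

Let $U_m$ be the tree from Proposition~\ref{prop:U} for the gauge $D'$, with $n=m+2$ and with separation constant and $\eps$ both equal to $1/(m+1)$. Let $V_m$ be $U_m$ scaled by a factor $\theta_m\le1$. Then
\[
\Delta_{V_m}(r)\le C_mD'(r/\theta_m)\le C_mD'(r).
\]
The right side is at most $D(r)$ for $r$ below a threshold that does not depend on $\theta_m$. Also, $\Delta_{V_m}(r)=1$ for $r\ge2\diam V_m$. By taking $\theta_m$ small we arrange that $\Delta_{V_m}\le D$ and $\diam V_m\le2^{-m}$.

Form $M$ by attaching $V_m$ to $[0,1]$ at $2^{-m}$, for each $m\ge1$. Any $T\in\GT(n,c')$ belongs to $\GT(m+2,1/(m+1))$ for all large $m$. So the embeddings required in (ii) exist.

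Let $B\subset M$ be a ball of radius $\rho$. The trees $V_m$ with $2^{-m}\le\rho/4$ lie in $B(0,\rho/2)$. If $B$ meets $V_m$ and $V_{m'}$ with $m<m'$, then $2^{-m-1}\le2\rho$. Thus $B$ meets at most four trees $V_m$ with $2^{-m}>\rho/4$. Each of these intersections lies in a ball of $V_m$ of radius $\rho$. Two more balls of radius $\rho/2$ cover $B\cap[0,1]$. Altogether, $\Delta_M\le4D+3\le7D$. \qed

\section{Bounded turning and branch separation}\label{S:hyp}

\subsection{Proof of Theorem~\ref{thm:hyp}(a)}
Take the tree $U$ from Proposition~\ref{prop:U}, with $\eps=1/2$ and any Dini gauge. We give $U$ a doubling metric with the same topology for which the maps $f$ of \S\ref{ss:target} remain bi-Lipschitz. The new metric is a sum of two terms.

\medskip\noindent\emph{Step 1: a map to a normed space.}
We use a coloring of segments, in the spirit of \cite{GKL,LNP}. Choose an integer $K\ge2$ with $(3/c)\lambda^{K-2}\le c/14$. The color of a segment is the pair formed by its generation modulo $K$ and its number in $\{1,\dots,n-2\}$; the initial segment has number $1$. Index the standard basis of $\ell_1^{K(n-2)}$ by the colors. Let $F:U\to\ell_1^{K(n-2)}$ be the $1$-Lipschitz map that vanishes at the root and moves along each segment, at unit speed, in the direction of its color. We claim that $F\circ f$ is bi-Lipschitz for each $f:T\to U$ from \S\ref{ss:target}.

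It suffices to consider points $x,y$ on spines. Let $S_0$ be the last common ancestor of the two pieces concerned. The arc $[x,y]$ contains a possibly degenerate subarc of the spine of $S_0$. From its ends, the arc descends to $x$ through spines of pieces $S_1,S_2,\dots$, and to $y$ through spines of pieces $S_1',S_2',\dots$. Let $\ell_0,\ell_i,\ell_i'$ be the lengths of the images of these subarcs under $f$, taken to be zero once a descent has ended.

If $S_2$ exists, Lemma~\ref{lem:pieces} gives $h(S_2)\le2\ell_1/c$. Therefore
\begin{equation}\label{eq:tail}
\sum_{i\ge m}\ell_i\le\frac3c\,\lambda^{m-2}\ell_1\qquad(m\ge2),
\end{equation}
and likewise for the $\ell_i'$. With $\Sigma=\ell_0+\ell_1+\ell_1'$, we obtain $d(f(x),f(y))\le(1+3/c)\Sigma$.

Let $e,e'$ be the basis vectors given by the colors of the segments assigned to $S_1,S_1'$. For an absent piece, any basis vector will do. If both pieces exist and have the same root, then $e\ne e'$. In every other case $\min\{\ell_1,\ell_1'\}\le3\ell_0/c$, by Lemma~\ref{lem:pieces}. Either way,
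\[
\ell_0+\|\ell_1e-\ell_1'e'\|_1\ge\frac c7\,\Sigma .
\]
Project onto the coordinates whose generation class is that of $S_0$ or the next one. The subarcs with indices $2\le i<K$ contribute nothing to these coordinates. By \eqref{eq:tail},
\[
\|F(f(x))-F(f(y))\|_1\ge\frac c7\,\Sigma-\frac3c\,\lambda^{K-2}\Sigma\ge\frac c{14}\,\Sigma .
\]
This proves the claim.

\medskip\noindent\emph{Step 2: a smaller doubling metric.}
List the segments as $\sigma_0,\sigma_1,\dots$ in order of nonincreasing scale, so that parents precede their children. We shrink each $\sigma_j$ linearly to a new length $l_j>0$, starting with $l_0=2$. The new distances between the roots of $\sigma_0,\dots,\sigma_j$ depend only on $l_0,\dots,l_{j-1}$. Let $\eta_j$ be the least positive one among them. Choose $l_j$ no larger than the old length and with
\[
l_j\le\min\{l_{j-1},\eta_j\}/100 .
\]
Measuring arcs with the new lengths defines a geodesic metric $d'\le d$ on $U$. Since $(U,d)$ is compact, the two metrics give the same topology.

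Given $\rho>0$, call $\sigma_j$ large if $j=0$ or $l_j\ge\rho/8$. In the metric $d'$, every point is within $\rho/4$ of a large segment. Distinct roots of large segments are at distance at least $100\rho/8>4\rho$. As in \S\ref{ss:doubling}, all but one of the segments meeting a ball have their roots in that ball. So a ball of radius $2\rho$ meets at most $n-1$ large segments. By Lemma~\ref{lem:cover}, $(U,d')$ is doubling.

\medskip\noindent\emph{Step 3: conclusion.}
Put
\[
d''(x,y)=d'(x,y)+\|F(x)-F(y)\|_1 .
\]
Since $d'\le d''\le2d$, the space $(U,d'')$ is a metric tree. It is isometric to a subset of the product of $(U,d')$ and $\ell_1^{K(n-2)}$ with the sum metric, so it is doubling. By Step~1, every member of $\GT(n,c)$ embeds into it bi-Lipschitzly. \qed

\subsection{Proof of Theorem~\ref{thm:hyp}(b)}
For $r>0$, let $\zeta(r)$ be the least distance between distinct branch points of $M$ of height at least $r$, with $\zeta(r)=1$ if there is no such pair. By Lemma~\ref{lem:finite}, $\zeta(r)>0$. For $k\ge2$, choose $0<\delta_k<2^{-k-1}$ with
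\[
k\,\delta_k^{1/k}<\zeta\bigl((2^{-k}/k)^k\bigr).
\]
Let $T$ be the comb with a tooth of length $2^{-k}$ at each of the points $p_k=2^{-k}$ and $q_k=2^{-k}+\delta_k$. It has valence $3$. Among indices with $2^{-k}>\rho/4$, the points $p_k$ are $\rho/4$-separated and the points $q_k$ are $\rho/8$-separated. So $T$ is doubling, by Corollary~\ref{cor:comb}.

Suppose that $f:T\to M$ is a quasisymmetric embedding. A quasisymmetric map on a bounded connected space is H\"older continuous \cite[Corollary~11.5]{Hei}. Applying this to $f$ and $f^{-1}$, we find that for all large $k$,
\[
(d(x,y)/k)^k\le d(f(x),f(y))\le k\,d(x,y)^{1/k}\qquad\text{whenever }d(x,y)\le1 .
\]
Each of the three branches at $p_k$ contains a point at distance $2^{-k}$ from $p_k$, and the same holds at $q_k$. Hence $f(p_k)$ and $f(q_k)$ are distinct branch points of height at least $(2^{-k}/k)^k$. Their distance is at most $k\delta_k^{1/k}$, contrary to the choice of $\delta_k$. \qed

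\end{document}
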